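\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{asSS}{Assumption SS}
\newtheorem*{asAN}{Assumption AN}
\newtheorem*{asIN}{Assumption IN}
\newtheorem*{asE}{Assumption E}
\newtheorem*{asEQ}{Assumption EQ}
\newtheorem*{asR}{Assumption R}
\newtheorem*{asRstar}{Assumption R$^{*}$}
\newtheorem*{asSY}{Assumption SY}
\newtheorem*{asRS}{Assumption RS}
\newtheorem*{asAD}{Assumption AD}
\newtheorem*{asES}{Assumption ES}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Point Identification of Entry Games and Their Treatment Effects\\ with Bounded Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
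We study treatments that are chosen in a complete-information entry game with any number of players. Payoffs are nonparametric and player-specific, and they depend on rivals through their number. The joint distribution of the unobservables is unknown and equilibrium selection is unrestricted. We show that continuous instruments with bounded support point identify the game. It suffices that each player's instrument can compensate for one more rival and that the copula of the unobservables has no local symmetry, which is a generic property. Under rank similarity, the same instruments point identify the effect of every number of entrants on a post-game outcome. With additive payoffs, all competitive effects and a local average effect of each successive entrant can be estimated at the rate $\sqrt n$. In particular, the Fisher information for the interaction parameters is positive, in contrast to a published zero-information result. Counterexamples show that the required range of the instruments cannot be reduced, and that identification can fail on every bounded support when payoffs or outcomes depend on the entrants' identities.
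\end{abstract}

\section{Introduction}

We ask whether the causal effect of market structure can be point identified when market structure is the equilibrium of a game. Firms decide whether to enter a market, and their decisions affect prices, pollution or health. Unobserved market characteristics move both entry and the outcome, and the game may have several equilibria. Balat and Han (2019) formulate this problem without parametric assumptions, without a selection rule and without instruments of large support. They derive bounds on average treatment effects (ATEs) when the instruments vary enough to compensate for strategic substitution.

Partial identification is the usual conclusion in such settings, even for the game itself. Point identification has required regressors with large support, or restrictions on the shape of the distribution of the unobservables. We show that neither is needed in the standard entry model, in which a firm's payoff depends on how many rivals enter. That model includes every two-player game of strategic substitutes.

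Our first contribution is an identity for the number of entrants $N$. Take the probability that $N>j$ and difference it once in each player's instrument. The result is a known nonzero multiple of the probability that the unobservables lie in a single box, whose sides are the players' entry thresholds against exactly $j$ rivals. This holds for every $j$ and every selection rule. With $S$ players, the data therefore reveal $S$ pieces of one distribution. When the instruments can compensate for one rival, consecutive pieces overlap. Fitting them together identifies the nonparametric payoffs (Theorem \ref{thm:game}), and it also reveals whether the compensation condition holds.

The second contribution is point identification of treatment effects. If the outcome depends on the number of entrants and satisfies rank similarity, a recursion along the overlaps recovers the distribution of every potential outcome (Theorem \ref{thm:ate}). With additive payoffs and without rank similarity, a Wald-type ratio identifies an average effect of each successive entrant, with nonnegative weights (Theorem \ref{thm:late}).

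The third contribution is that this identification is regular. With additive payoffs, we construct $\sqrt n$-consistent and asymptotically normal estimators of all competitive effects and of the local treatment effects, for any number of players (Theorem \ref{thm:rootn}). Khan and Nekipelov (2018) report that the Fisher information for the interaction parameters of a complete-information game is zero when the error distribution is unknown. We prove that it is positive under our assumptions, which cover the two-player entry game with normal errors.

Lastly, we determine how far these results extend. In any game of strategic substitutes, with enough compensating variation, the total effect of all rivals on each payoff and a local effect of full entry on the outcome remain point identified (Theorem \ref{thm:general}). Effects that depend on identities need not be identified, however large the bounded support (Theorem \ref{thm:limits}).

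The model and the idea of compensating variation come from Balat and Han (2019). They allow discrete instruments, common instruments and identity-specific effects. We need one continuous instrument per player and obtain points instead of bounds. Acerenza et al.\ (2025) compute sharp bounds in discrete models of strategic take-up. Lee and Salani\'e (2018) and Hoshino and Yanagi (2023) point identify marginal treatment effects in two-player games. The former take the thresholds as known, and the latter specify the selection rule and a parametric copula. From Lee and Salani\'e we borrow the observation that a mixed derivative extracts the top coefficient of a polynomial in threshold indicators. Our matching of outcome ranks follows Vytlacil and Yildiz (2007) and Vuong and Xu (2017), who consider one binary treatment. We do not assume the rank condition of Chernozhukov and Hansen (2005).

In the literature on games, the uniqueness of the number of entrants is due to Bresnahan and Reiss (1991) and Berry (1992). Tamer (2003), Bajari, Hong and Ryan (2010), Kline (2015), Fox and Lazzati (2017) and Kashaev and Salcedo (2021) obtain point identification with large support. Zhou (2024) weakens the support condition for two players by assuming symmetric errors. The closest work is Kline (2016). He considers many players, bounded regressors and payoffs that are linear in the number of rivals. He recovers the error density from derivatives of outcome probabilities and identifies the interaction effects from the location of its mode. His estimator of these effects converges more slowly than $\sqrt n$. We share with him, and with Fox and Lazzati, the idea of comparing shifted copies of the error distribution. What is new is the identity for all intermediate numbers of entrants, the matching of whole pieces under unknown nonlinear payoffs, the treatment effects, and the parametric rate. Our estimator draws on inverse density weighting (Lewbel, 2000) and on the estimation of a shift between regression curves (H\"ardle and Marron, 1990).

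Section \ref{sec:example} explains the argument in a simple case. Section \ref{sec:theory} contains the identification results, Section \ref{sec:estimation} treats estimation, and Section \ref{sec:limits} gives the extensions and counterexamples. All proofs are in the Appendix.

\section{A Stylized Example}\label{sec:example}

Consider two airlines that enter according to
\[
D_s=1[Z_s-h^sD_{-s}\ge U_s],\qquad s=1,2,
\]
where $h^s>0$. The instruments $Z$ vary over $[0,L]^2$ and are independent of $U$, which has an unknown density $f$. Whichever equilibrium is played, $\Pr[N=0|z]=\Pr[U>z]$ and $\Pr[N=2|z]=\Pr[U\le z-h]$. With $\partial\equiv\partial^2/\partial z_1\partial z_2$,
\[
\partial\Pr[N=0|z]=f(z),\qquad \partial\Pr[N=2|z]=f(z-h).
\]
If $h^s<L$, these two functions display a common part of $f$, and $h$ is the shift that makes them agree. No derivative has to be estimated. Integration by parts gives
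\begin{equation}\label{eq:exmoment}
\int\partial\psi(z)\Pr[N=0|z]\,dz=\int\partial\psi(z-h)\Pr[N=2|z]\,dz
\end{equation}
for every smooth $\psi$ supported in $(0,L-h^1)\times(0,L-h^2)$. If the density of $Z$ is bounded away from zero, each side is the mean of a bounded random variable. This is the source of the parametric rate.

With three airlines, the same argument applied to $N=0$ and $N=3$ gives only the combined effect of two rivals. The effect of the first rival has to come from outcomes that are subject to multiplicity. Let $I_s=1[z_s-h^s\ge U_s]$ indicate that airline $s$ is profitable against one rival. In any equilibrium, $N\ge2$ exactly when at least two of the $I_s$ equal one. That is,
\[
1[N\ge2]=I_1I_2+I_1I_3+I_2I_3-2I_1I_2I_3 .
\]
Only the last term involves all three instruments. The third mixed derivative of $\Pr[N\ge2|z]$ is therefore $-2f(z-h)$, which is another copy of $f$.

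Return to two airlines, and let pollution be $Y=q_N(\epsilon)$ with each $q_j$ increasing. Let $f_t(u)\equiv f(u)\Pr[\epsilon\le t|U=u]$ and $t_j\equiv q_j^{-1}(y_j)$. For $j=0,1,2$, the functions $\partial\Pr[Y\le y_j,N=j|z]$ equal
\[
f_{t_0}(z),\qquad -f_{t_1}(z)-f_{t_1}(z-h),\qquad f_{t_2}(z-h).
\]
Once $h$ is known, the first function tells us what the other two must be on the overlap if $t_0=t_1=t_2$. Since $f_t$ increases in $t$, this determines the $y_1$ and $y_2$ that have the same rank as $y_0$. The common rank is $\sum_j\Pr[Y\le y_j,N=j|z]$. We thus know all three counterfactual distributions.

\section{General Theory}\label{sec:theory}

\subsection{Setup}

There are $S\ge2$ players with actions $D\in\{0,1\}^S$. Write $|d|$ for the number of ones in $d$, and let $N\equiv|D|$. The model is
\begin{align}
Y&=\theta(D,X,\epsilon_D),\label{eq:outcome}\\
D_s&=1[\nu^s(D_{-s},Z_s)\ge U_s],\qquad s=1,\dots,S,\label{eq:game}
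\end{align}
where $Z_s$ and $U_s$ are scalars. We observe $(Y,D,X,Z)$. The potential outcomes are $Y(d,x)\equiv\theta(d,x,\epsilon_d)$. The covariate $X$ is needed only for binary outcomes. Covariates common to all equations are held fixed.

Equation \eqref{eq:game} says that $D$ is a pure-strategy Nash equilibrium. We write $D=\sigma(Z,X,V)$, where $\sigma$ is an unknown measurable selection rule and $V$ is an unobservable of arbitrary dimension that includes $U$. It may also include the $\epsilon_d$'s. Selection may therefore depend on the instruments, the payoff shocks and the potential outcomes.

A feature is \emph{identified} under a list of assumptions if it takes the same value in any two structures that satisfy them and generate the same distribution of observables. Inequalities between vectors are coordinatewise, and a \emph{box} is a product of nondegenerate intervals.

\subsection{The Number of Entrants in Equilibrium}

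Let $\cZ\equiv\prod_s[0,L_s]$ with $0<L_s<\infty$. The following assumptions hold for each $s$.

\begin{asSS}
$\nu^s(d_{-s},z_s)$ is strictly decreasing in each element of $d_{-s}$, and is continuous and strictly increasing in $z_s\in[0,L_s]$.
\end{asSS}

\begin{asAN}
$\nu^s(d_{-s},z_s)=\nu^s_j(z_s)$, where $j=|d_{-s}|$.
\end{asAN}

Assumption AN says that competition is anonymous. It is vacuous when $S=2$. The functions $\nu^s_j$ may differ freely across players, and the effect of a rival may vary with $j$ and $z_s$.

Let $\nu_j(z)\equiv(\nu^1_j(z_1),\dots,\nu^S_j(z_S))$ and $c_j\equiv\binom{S-1}{j}$, with $c_{-1}=c_S=0$. Terms multiplied by a zero coefficient are omitted. For a box $B=\prod_s(a_s,b_s]\subset\cZ$, define the mixed difference
\[
\Delta_Bg\equiv\sum_{A\subseteq\{1,\dots,S\}}(-1)^{S-|A|}g(b_A,a_{-A}).
\]

\begin{theorem}\label{thm:count}
Under Assumptions SS and AN, an equilibrium exists at every $(z,u)$, and all equilibria have the same number of entrants $N(z,u)$. For $j=0,\dots,S-1$,
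\begin{equation}\label{eq:poly}
1[N(z,u)>j]=(-1)^{S-1-j}c_j\prod_{s=1}^S1[u_s\le\nu^s_j(z_s)]+r_j(z,u),
\end{equation}
where $r_j$ is a finite sum of bounded terms, each of which is free of at least one $z_s$. Consequently,
\begin{equation}\label{eq:key}
\Delta_B\,1[N(\cdot,u)>j]=(-1)^{S-1-j}c_j\,1[u\in\nu_j(B)].
\end{equation}
\end{theorem}

The first sentence is classical (Berry, 1992). The point of \eqref{eq:key} is that only the thresholds against $j$ rivals appear and that the coefficient is never zero.

\subsection{Main Assumptions}

\begin{asIN}
$(X,Z)$ is independent of $(V,(\epsilon_d)_d)$ and has support $\cX\times\cZ$.
\end{asIN}

\begin{asE}
$U$ has a continuous and strictly positive density $f$ on $\R^S$.
\end{asE}

\begin{asEQ}
$\nu^s_j(L_s)>\nu^s_{j-1}(0)$ for every $s$ and $j=1,\dots,S-1$.
\end{asEQ}

If the support of $Z$ is larger than a box, one can condition on a box. Assumption EQ is a strict version of the assumption with the same name in Balat and Han (2019). Moving a player's instrument from its worst to its best value must outweigh \emph{one} more rival, whatever the number of players.

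The next assumption ensures that two pieces of the distribution of $U$ fit together in only one way. A \emph{product map} is a map $\gamma(u)=(\gamma_1(u_1),\dots,\gamma_S(u_S))$, defined on an open box, whose components are continuous and strictly increasing. It is a \emph{local symmetry} if $\Pr[U\in\gamma(C)]=\Pr[U\in C]$ for every box $C$ in its domain.

\begin{asR}
Every local symmetry is the identity on its domain.
\end{asR}

We call such a distribution \emph{rigid}. Rigidity depends only on the copula. With additive payoffs, it is enough to exclude translations.

\begin{asRstar}
If $f(u+a)=f(u)$ for all $u$ in some open box, then $a=0$.
\end{asRstar}

\begin{lemma}\label{lem:rigid}
(i) A nondegenerate normal distribution is rigid if no $U_s$ is independent of $U_{-s}$.

(ii) There is an integer $K$, depending only on $S$, with the following property. For any positive $C^1$ density $f$ and Lebesgue almost every polynomial $\pi$ of degree at most $K$, the density proportional to $f(u)\exp\{\pi(\arctan u_1,\dots,\arctan u_S)\}$ is rigid.

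(iii) Assumption R$^*$ holds if $f$ is rigid, strictly log-concave or real analytic.
\end{lemma}

By part (ii), rigidity is generic. It does fail when some $U_s$ is independent of the rest. Assumption R$^*$ allows independence, for example with normal or logistic shocks.

For the outcome we use one of two assumptions. The second implies the first.

\begin{asSY}
For every $x$, the distribution of $Y(d,x)$ given $V$ depends on $d$ only through $|d|$.
\end{asSY}

\begin{asRS}
Each $\epsilon_d$ is scalar, its distribution given $V$ does not depend on $d$, and $(\epsilon_d,U)$ has a strictly positive density on $\R^{S+1}$. In addition, either

(a) $\theta(d,x,t)=q_{|d|}(x,t)$, where each $q_j$ is continuous and is strictly increasing in $t$; or

(b) $\theta(d,x,t)=1[\mu_{|d|}(x)\ge t]$, where each $\mu_j$ is continuous.
\end{asRS}

Neither assumption requires the outcome to be monotone in the number of entrants.

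\subsection{Point Identification of the Game}

Under Assumptions SS, AN, IN and E, the function $Q_j(z)\equiv\Pr[N>j|Z=z]$ has a continuous version, which we always use. Taking expectations in \eqref{eq:key} gives
\begin{equation}\label{eq:lambda}
\lambda_j(B)\equiv(-1)^{S-1-j}c_j^{-1}\Delta_BQ_j=\Pr[U\in\nu_j(B)].
\end{equation}
Thus $\lambda_0,\dots,\lambda_{S-1}$ are measures on $\cZ$ that are known from the data.

A \emph{$j$-match} is a product map $\gamma$ from an open box in $\cZ$ into $\cZ$ such that $\lambda_j(C)=\lambda_{j-1}(\gamma(C))$ for every box $C$ in its domain. This notion involves only observables. Its structural counterpart is the \emph{compensation map}
\[
\phi_j\equiv\nu_{j-1}^{-1}\circ\nu_j\quad\text{on}\quad O_j\equiv\{z\in\cZ:\nu_j(z)\in\nu_{j-1}(\cZ)\}.
\]
Player $s$ is as well off with $j-1$ rivals and instrument $\phi^s_j(z_s)$ as with $j$ rivals and instrument $z_s$.

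\begin{theorem}\label{thm:game}
Suppose Assumptions SS, AN, IN, E and R hold.

(i) For $j=1,\dots,S-1$, every $j$-match is a restriction of $\phi_j$. Assumption EQ holds if and only if a $j$-match exists for every such $j$.

(ii) Suppose EQ holds. Let a second structure $(\tilde\nu,\tilde U)$ satisfy SS, AN, IN, E and at least one of R and EQ, and let it generate the same distribution of $(N,Z)$. Then it has the same $O_j$ and $\phi_j$. Moreover, there is $T=(T_1,\dots,T_S)$ with continuous and strictly increasing components such that
\[
\tilde\nu^s_j=T_s\circ\nu^s_j\ \text{ for all }s,j,\qquad
\Pr[\tilde U\in T(C)]=\Pr[U\in C]\ \text{ for all Borel }C\subset\textstyle\bigcup_j\nu_j(\cZ).
\]
\end{theorem}

Applying an increasing function to both $\nu^s$ and $U_s$ leaves \eqref{eq:game} unchanged. The theorem therefore identifies the payoffs up to the choice of units. It also identifies the distribution of $U$ on the boxes that the thresholds sweep out. The identities of the entrants need not be observed.

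\subsection{Point Identification of the ATE}

We treat the two cases of Assumption RS together. Let $\epsilon$ stand for any one of the $\epsilon_d$'s. In case (a), fix $x$, let $a$ range over $\R$, and set
\[
H_j(a,z)\equiv\Pr[Y\le a,N=j|Z=z,X=x],\qquad t_j(a)\equiv\sup\{t:q_j(x,t)\le a\}\in[-\infty,\infty].
\]
In case (b), let $a$ range over $\cX$, and set
\[
H_j(a,z)\equiv\Pr[Y=1,N=j|Z=z,X=a],\qquad t_j(a)\equiv\mu_j(a).
\]
Call $(a_0,\dots,a_S)$ \emph{aligned} if $t_0(a_0)=\dots=t_S(a_S)$. For any $(a_0,\dots,a_S)$, define the observable set functions
\[
M_j(B)\equiv(-1)^{S-j}\Delta_BH_j(a_j,\cdot),\qquad
\kappa_0\equiv M_0,\qquad
\kappa_j\equiv\frac{M_j-c_{j-1}\kappa_{j-1}}{c_j}\quad(1\le j\le S-1).
\]
The proof shows that they extend to signed measures that give no mass to the faces of a box. Let $O_S\equiv\cZ$.

\begin{theorem}\label{thm:ate}
Suppose Assumptions SS, AN, IN, E, EQ, R and RS hold. Then $(a_0,\dots,a_S)$ is aligned if and only if
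\begin{equation}\label{eq:align}
M_j(O_j)=c_{j-1}\kappa_{j-1}(O_j)+c_j\kappa_{j-1}(\phi_j(O_j)),\qquad j=1,\dots,S.
\end{equation}
If it is aligned with common value $t$, then $\Pr[\epsilon\le t]=\sum_{j=0}^SH_j(a_j,z)$ for every $z\in\cZ$. Consequently:

(a) With a continuous outcome, the distribution of $Y(d,x)$ is identified for every $(d,x)$. So are all quantile treatment effects, and all ATEs that exist.

(b) With a binary outcome, $E[Y(d,x)]$ is identified whenever $\mu_{|d|}(x)\in\bigcap_{k=0}^S\mu_k(\cX)$. The set of such $(d,x)$ is itself identified.
\end{theorem}

These are effects for the whole population. They include markets in which no value of the instruments changes any decision.

\subsection{Additive Payoffs and Local Effects}

We now specialize to the payoffs most often used in applications, and we suppress $X$.

\begin{asAD}
$\nu^s(d_{-s},z_s)=z_s-\delta^s_{|d_{-s}|}$, where $0=\delta^s_0<\delta^s_1<\dots<\delta^s_{S-1}$.
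\end{asAD}

This implies SS and AN. The vector $h_j\equiv\delta_j-\delta_{j-1}\in\R^S$ collects the effects of the $j$-th rival, and EQ says that $h_j<L\equiv(L_1,\dots,L_S)$. Set $h_0=h_S=0$ and $\partial\equiv\partial^S/\partial z_1\cdots\partial z_S$. For a random variable $W$ and a smooth $\psi$ with compact support in the interior of $\cZ$, let
\[
A_j(W,\psi)\equiv(-1)^j\int_{\cZ}\partial\psi(z)\,E\big[W\,1[N=j]\,\big|\,Z=z\big]\,dz .
\]
Write $Y_j$ for $Y(d)$ at any fixed $d$ with $|d|=j$.

\begin{theorem}\label{thm:late}
Suppose Assumptions AD, IN, E, EQ and R$^*$ hold.

(i) $h_1,\dots,h_{S-1}$ are identified.

(ii) Suppose also that SY holds, that the potential outcomes are integrable, and that $h_j+h_{j+1}<L$ for a given $j\in\{0,\dots,S-1\}$. Let $\psi\ge0$ be smooth and not identically zero, with compact support in $\prod_s(h^s_{j+1},L_s-h^s_j)$. Set
\[
\psi^-(z)\equiv c_j\psi(z)+c_{j+1}\psi(z+h_{j+1}),\qquad \psi^+(z)\equiv c_j\psi(z)+c_{j-1}\psi(z-h_j).
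\]
Then, with $\omega(u)\equiv c_{j-1}\psi^-(u+\delta_{j-1})+c_j\psi^-(u+\delta_j)\ge0$,
\begin{equation}\label{eq:late}
\frac{A_{j+1}(Y,\psi^+)-A_j(Y,\psi^-)}{A_j(1,\psi^-)}=\frac{E[\omega(U)(Y_{j+1}-Y_j)]}{E[\omega(U)]}.
\end{equation}
\end{theorem}

The ratio isolates the effect of the $(j+1)$-th entrant and places no restriction on how that effect varies across markets. When $S=2$, the range condition in (ii) is just EQ.

\section{Estimation}\label{sec:estimation}

\begin{asES}
(i) The data are $n$ i.i.d.\ markets, and $Z$ has an unknown density $p$ that is bounded and bounded away from zero on $\cZ$. (ii) $f$ is $C^1$, and each $Q_j$ is $C^r$ on $\cZ$ for an integer $r>S/2$. (iii) $h_j<\bar h<L$ for all $j$, where $\bar h$ is known.
\end{asES}

Part (ii) restricts only the distribution of $U$, because $Q_j$ does not depend on selection. Part (iii) implies EQ.

Divide $\cZ$ into $k^S$ congruent cells, where $nk^{-2r}\to0$ and $k^S\log n/n\to0$. Let $\hat Q_j$ be the least squares fit of $1[N>j]$ on polynomials in $Z$ of degree $r-1$ within each cell. Define
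\[
\hat\Lambda_j(\psi)\equiv(-1)^{j+1}c_j^{-1}\int_{\cZ}\partial\psi(z)\,\hat Q_j(z)\,dz .
\]
Let $B_0\equiv\prod_s(0,L_s-\bar h_s)$. Choose $\psi_1,\psi_2,\ldots\in C_c^\infty(B_0)$ with dense span in $L^2(B_0)$, scaled so that $\sum_l\|\psi_l\|^2_{C^{S+2}}<\infty$. The estimator generalizes \eqref{eq:exmoment}:
\[
\hat h_j\in\arg\min_{0\le h\le\bar h}\ \sum_{l\ge1}\big\{\hat\Lambda_j(\psi_l(\cdot-h))-\hat\Lambda_{j-1}(\psi_l)\big\}^2 .
\]
We estimate \eqref{eq:late} by inserting the $\hat h_j$'s and the analogous cellwise fits.

\begin{theorem}\label{thm:rootn}
Suppose Assumptions AD, IN, E, R$^*$ and ES hold.

(i) There are bounded mean-zero functions $\xi_j$, given in \eqref{eq:xi}, such that
\[
\sqrt n(\hat h_j-h_j)=\frac1{\sqrt n}\sum_{i=1}^n\xi_j(N_i,Z_i)+o_p(1),\qquad j=1,\dots,S-1 .
\]
Hence the estimators are jointly asymptotically normal.

(ii) Suppose the conditions of Theorem \ref{thm:late}(ii) hold, $Y$ is bounded, and $E[Y1[N=i]|Z=z]$ is $C^r$ for $i=j,j+1$. Then the estimator of \eqref{eq:late} is $\sqrt n$-consistent and asymptotically normal.

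(iii) Consider a one-parameter submodel through the true structure that satisfies AD, IN and E, keeps the distribution of $Z$ fixed, and is differentiable in quadratic mean with score $\ell$. The density $f$ and the selection rule may vary freely along it. If $h_j$ has derivative $\dot h_j$ along the submodel, then
\[
|\dot h_j|^2\le E|\xi_j|^2\cdot E[\ell^2].
\]
Thus the Fisher information for $h_j$ is bounded away from zero, uniformly over such submodels.
\end{theorem}

\begin{remark}
Part (iii) is the point of conflict with Khan and Nekipelov (2018). For $S=2$ it rests only on the exact moment condition \eqref{eq:exmoment}. That condition remains valid if the regressors have full support or if the selection rule is known, so neither change restores zero information. We make no claim about their other results, and we do not claim that $\hat h_j$ is efficient.
\end{remark}

\section{Extensions and Limits}\label{sec:limits}

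\subsection{General Games of Strategic Substitutes}

We now drop AN and SY. As in Balat and Han (2019), we assume that a pure-strategy equilibrium is played. Let $\nu^s_0$ and $\nu^s_{S-1}$ be the payoffs of player $s$ against no rival and against all rivals.

\begin{theorem}\label{thm:general}
Suppose Assumptions SS, IN and E hold and $\nu^s_{S-1}(L_s)>\nu^s_0(0)$ for all $s$.

(i) Under R, the map $\phi\equiv\nu_0^{-1}\circ\nu_{S-1}$ and its domain are identified. If the potential outcomes are integrable, then for every box $B$ in that domain,
\[
E[Y(1,\dots,1)-Y(0,\dots,0)\,|\,U\in\nu_{S-1}(B)]
=\frac{\Delta_BE[Y1[N=S]|z]-(-1)^S\Delta_{\phi(B)}E[Y1[N=0]|z]}{\Delta_B\Pr[N=S|z]}.
\]

(ii) Let $\nu^s(d_{-s},z_s)=z_s-\delta^s(d_{-s})$ with $\delta^s(0,\dots,0)=0$. Under R$^*$, the total effects $\tau_s\equiv\delta^s(1,\dots,1)$ are identified. If ES holds with $Q_0$, $Q_{S-1}$ and $\tau$ in place of the $Q_j$'s and $h_j$'s, then Theorem \ref{thm:rootn}(i) and (iii) hold for $\tau$.
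\end{theorem}

For example, suppose the effect of an entrant depends on its own identity, as in one specification of Ciliberto and Tamer (2009), so that $\delta^s(d_{-s})=\sum_{t\ne s}\beta_td_t$. Then $\beta_s=(S-1)^{-1}\sum_t\tau_t-\tau_s$. All payoff parameters are identified and estimable at the rate $\sqrt n$.

\subsection{Failures of Identification}

The next theorem shows that none of compensation, anonymous competition and anonymous outcomes can simply be dropped.

\begin{theorem}\label{thm:limits}
(i) Suppose AD, IN, E and R hold and $h^s_j>L_s$ for some $(s,j)$. Then every larger value of $h^s_j$ is consistent with the same assumptions and the same distribution of observables.

(ii) Let $S=3$ and $\nu^s=z_s-\sum_{t\ne s}\delta_{st}d_t$, with $\delta_{12}=\delta_{21}=3$, $\delta_{13}=\delta_{31}=2$ and $\delta_{23}=\delta_{32}=1$. Let IN and E hold, with any $\cZ$ and $f$, and let equilibria be selected uniformly at random. Then every $\tilde\delta$ close enough to $\delta$ with $\sum_t\tilde\delta_{st}=\sum_t\delta_{st}$ for all $s$ generates the same distribution of $(D,Z)$, with the same $f$ and some selection rule.

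(iii) Let $S=2$, $\nu^s=z_s-d_{-s}$ and $\cZ=[0,L]^2$, with any $L>1$. There are two observationally equivalent structures that satisfy the assumptions of Theorem \ref{thm:ate}(a), except that $q$ may depend on $d$, such that $E[Y(1,0)-Y(0,0)]$ is zero in one and nonzero in the other.
\end{theorem}

The construction in (iii) uses selection that depends on the outcome's unobservable, which all our positive results allow.

\begin{remark}
Without AN, the number of entrants need not even be monotone in the instruments. Let
\[
\nu^1=z_1-\tfrac1{10}(d_2+d_3),\qquad \nu^2=z_2-3d_1-\tfrac1{10}d_3,\qquad \nu^3=z_3-3d_1-\tfrac1{10}d_2 .
\]
For $u$ near $(\frac12,-1,-1)$, the unique equilibrium is $(0,1,1)$ at $z=(0,0,0)$ and $(1,0,0)$ at $z=(1,1,1)$. Theorem 3.1 of Balat and Han (2019), as stated in the arXiv version, therefore needs a further restriction when $S\ge3$. Under AN, monotonicity follows from \eqref{eq:count}.
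\end{remark}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Acerenza, S., J. Martinez-Iriarte, A. S\'anchez-Becerra and P. E. Spini (2025): ``Sharp Bounds for Within-Household Encouragement Designs with Interference,'' arXiv:2503.14314.

Bajari, P., H. Hong and S. P. Ryan (2010): ``Identification and Estimation of a Discrete Game of Complete Information,'' \emph{Econometrica}, 78, 1529--1568.

Balat, J. and S. Han (2019): ``Multiple Treatments with Strategic Interaction,'' arXiv:1805.08275. Revised as ``Multiple Treatments with Strategic Substitutes,'' \emph{Journal of Econometrics} (2023).

Berry, S. T. (1992): ``Estimation of a Model of Entry in the Airline Industry,'' \emph{Econometrica}, 60, 889--917.

Bresnahan, T. F. and P. C. Reiss (1991): ``Empirical Models of Discrete Games,'' \emph{Journal of Econometrics}, 48, 57--81.

Cattaneo, M. D. and M. H. Farrell (2013): ``Optimal Convergence Rates, Bahadur Representation, and Asymptotic Normality of Partitioning Estimators,'' \emph{Journal of Econometrics}, 174, 127--143.

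Chernozhukov, V. and C. Hansen (2005): ``An IV Model of Quantile Treatment Effects,'' \emph{Econometrica}, 73, 245--261.

Ciliberto, F. and E. Tamer (2009): ``Market Structure and Multiple Equilibria in Airline Markets,'' \emph{Econometrica}, 77, 1791--1828.

Fox, J. T. and N. Lazzati (2017): ``A Note on Identification of Discrete Choice Models for Bundles and Binary Games,'' \emph{Quantitative Economics}, 8, 1021--1036.

H\"ardle, W. and J. S. Marron (1990): ``Semiparametric Comparison of Regression Curves,'' \emph{Annals of Statistics}, 18, 63--89.

Hoshino, T. and T. Yanagi (2023): ``Treatment Effect Models with Strategic Interaction in Treatment Decisions,'' arXiv:1810.08350.

Kashaev, N. and B. Salcedo (2021): ``Discerning Solution Concepts,'' arXiv:1909.09320.

Khan, S. and D. Nekipelov (2018): ``Information Structure and Statistical Information in Discrete Response Models,'' \emph{Quantitative Economics}, 9, 995--1017.

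Kline, B. (2015): ``Identification of Complete Information Games,'' \emph{Journal of Econometrics}, 189, 117--131.

Kline, B. (2016): ``The Empirical Content of Games with Bounded Regressors,'' \emph{Quantitative Economics}, 7, 37--81.

Lee, S. and B. Salani\'e (2018): ``Identifying Effects of Multivalued Treatments,'' \emph{Econometrica}, 86, 1939--1963.

Lewbel, A. (2000): ``Semiparametric Qualitative Response Model Estimation with Unknown Heteroscedasticity or Instrumental Variables,'' \emph{Journal of Econometrics}, 97, 145--177.

Newey, W. K. (1997): ``Convergence Rates and Asymptotic Normality for Series Estimators,'' \emph{Journal of Econometrics}, 79, 147--168.

Tamer, E. (2003): ``Incomplete Simultaneous Discrete Response Model with Multiple Equilibria,'' \emph{Review of Economic Studies}, 70, 147--165.

Vuong, Q. and H. Xu (2017): ``Counterfactual Mapping and Individual Treatment Effects in Nonseparable Models with Binary Endogeneity,'' \emph{Quantitative Economics}, 8, 589--610.

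Vytlacil, E. and N. Yildiz (2007): ``Dummy Endogenous Variables in Weakly Separable Models,'' \emph{Econometrica}, 75, 757--779.

Zhou, Y. (2024): ``Identification and Estimation of Entry Games under Symmetry of Unobservables,'' \emph{Econometrics Journal}.

\endgroup

\appendix
\section{Proofs}

For fixed $z$, the map $N(\cdot,u)$ is constant near $z$ unless some $u_s$ equals a threshold, which has probability zero. By dominated convergence, the conditional expectations used below are continuous in $z$, and under RS also in $x$. They are therefore determined by the data at every point of the support.

\subsection{Proof of Theorem \ref{thm:count}}

Fix $(z,u)$. Let $P_j\equiv\{s:u_s\le\nu^s_j(z_s)\}$ for $0\le j\le S-1$, with $P_{-1}\equiv\{1,\dots,S\}$ and $P_S\equiv\emptyset$. These sets decrease in $j$ by SS. A set $A$ of $m$ entrants is an equilibrium if and only if $P_m\subseteq A\subseteq P_{m-1}$. Let $m$ be the smallest $j\ge0$ with $|P_j|\le j$. Then $|P_m|\le m\le|P_{m-1}|$, so an equilibrium exists.

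Now take any equilibrium $A$ with $m$ entrants. If $m>j$, then $A\subseteq P_{m-1}\subseteq P_j$, so $|P_j|>j$. If $m\le j$, then $P_j\subseteq P_m\subseteq A$, so $|P_j|\le j$. Hence, in every equilibrium,
\begin{equation}\label{eq:count}
N>j\iff\sum_s1[u_s\le\nu^s_j(z_s)]>j .
\end{equation}
This determines $N$.

By \eqref{eq:count}, $1[N>j]$ is a function of $S$ binary indicators, and hence a multilinear polynomial in them. By inclusion--exclusion, the coefficient on the product of all $S$ indicators is
\[
\sum_{m=j+1}^S(-1)^{S-m}\binom Sm=\sum_{i=0}^{S-1-j}(-1)^i\binom Si=(-1)^{S-1-j}\binom{S-1}{j}.
\]
Every other monomial omits some $z_s$. This proves \eqref{eq:poly}. The operator $\Delta_B$ annihilates those other monomials and maps the full product to $\prod_s1[\nu^s_j(a_s)<u_s\le\nu^s_j(b_s)]$. This proves \eqref{eq:key}. \qed

\subsection{Proof of Lemma \ref{lem:rigid}}

Let $\gamma$ be a local symmetry of a continuous positive density $f$, and let $C$ be a compact box in its domain. For $t$ in the interior of the $s$-th side of $C$,
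\[
\Pr[U\in C,\,U_s\le t]=\Pr[U\in\gamma(C),\,U_s\le\gamma_s(t)].
\]
The left side is a $C^1$ function of $t$ with positive derivative, and the right side is such a function of $\gamma_s(t)$. Hence $\gamma_s$ is $C^1$ with $\gamma_s'>0$. A change of variables then gives, on the whole domain,
\begin{equation}\label{eq:jac}
\log f(\gamma(u))+\sum_s\log\gamma_s'(u_s)=\log f(u).
\end{equation}

(i) We may take the mean to be zero. Let $\Omega$ be the inverse covariance matrix. For each $s$ there is $t\ne s$ with $\Omega_{st}\ne0$. Differencing \eqref{eq:jac} in $u_s$ and in $u_t$ gives
\[
\{\gamma_s(u_s)-\gamma_s(\tilde u_s)\}\{\gamma_t(u_t)-\gamma_t(\tilde u_t)\}=(u_s-\tilde u_s)(u_t-\tilde u_t).
\]
So $\gamma_s(u_s)=a_su_s+b_s$ with $a_s>0$, for every $s$. Now \eqref{eq:jac} is an identity between quadratic polynomials. The coefficient on $u_s^2$ gives $a_s=1$. The linear terms then give $\Omega b=0$, so $b=0$.

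(ii) Fix an integer $m$ with $m^2>4m+2S$, and let $K\equiv2(m+1)^2$. A \emph{grid} is a set
\[
\Gamma=\{(x_a,y_b,w):0\le a,b\le m\},\qquad x_0<\dots<x_m,\quad y_0<\dots<y_m,\quad w\in\R^{S-2}.
\]
Pairs of disjoint grids form an open subset of $\R^{4m+2S}$. For a function $g$, let $g[\Gamma]\in\R^{m^2}$ have entries
\[
g(x_a,y_b,w)-g(x_a,y_0,w)-g(x_0,y_b,w)+g(x_0,y_0,w),\qquad1\le a,b\le m .
\]
Let $f_\pi$ be the tilted density. For disjoint grids, set
\[
\Phi(\pi,\Gamma,\Gamma')\equiv(\log f_\pi)[\Gamma']-(\log f_\pi)[\Gamma].
\]
The map $\Phi$ is $C^1$, and it is affine in $\pi$ because the normalizing constant cancels. Its derivative in $\pi$ is onto $\R^{m^2}$, since polynomials of degree at most $K$ can take arbitrary values at $2(m+1)^2$ distinct points. So $\Phi^{-1}(0)$ is a $C^1$ manifold whose dimension is that of the space of polynomials plus $4m+2S-m^2$. This is smaller than the dimension of the space of polynomials, so the projection of $\Phi^{-1}(0)$ on that space has measure zero.

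Suppose $f_\pi$ has a local symmetry $\gamma$ that moves some point. A small box around that point is disjoint from its image. Take a grid $\Gamma$ in this box and let $\Gamma'=\gamma(\Gamma)$, which is also a grid. The contrasts above annihilate additively separable functions, so \eqref{eq:jac} gives $\Phi(\pi,\Gamma,\Gamma')=0$. Thus $\pi$ lies in the null set.

(iii) Suppose $f(u+a)=f(u)$ on an open box, with $a\ne0$. Translation by $a$ is then a local symmetry, so $f$ is not rigid. If $\log f$ is strictly concave, then $\log f(u+ta+a)-\log f(u+ta)$ is strictly decreasing in $t$, a contradiction. If $f$ is analytic, the equality extends to $\R^S$, which contradicts integrability. \qed

\subsection{Proof of Theorem \ref{thm:game}}

(i) Let $\gamma$ be a $j$-match on an open box $B$. By \eqref{eq:lambda}, the product map $\nu_{j-1}\circ\gamma\circ\nu_j^{-1}$ is a local symmetry on $\nu_j(B)$. By R it is the identity. So $\nu_{j-1}\circ\gamma=\nu_j$ on $B$, which means that $B\subset O_j$ and $\gamma=\phi_j$ on $B$. For $z\in B$ and every $s$,
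\[
\nu^s_j(L_s)>\nu^s_j(z_s)=\nu^s_{j-1}(\gamma_s(z_s))\ge\nu^s_{j-1}(0).
\]
This is EQ for that $j$.

Conversely, suppose EQ holds. By SS there is a unique $o^s_j\in(0,L_s)$ with $\nu^s_j(o^s_j)=\nu^s_{j-1}(0)$. Since $\nu^s_j(L_s)<\nu^s_{j-1}(L_s)$, we have
\begin{equation}\label{eq:Oj}
O_j=\prod_s[o^s_j,L_s],\qquad\phi_j(o_j)=0 .
\end{equation}
By \eqref{eq:lambda}, $\phi_j$ is a $j$-match on the interior of $O_j$. This direction does not use R.

(ii) The two structures have the same $\lambda_j$'s, and hence the same matches. If the second satisfies R, then by (i) it also satisfies EQ. So it satisfies EQ in either case, and $\tilde\phi_j$ is a $j$-match on the interior of $\tilde O_j$. By (i) for the first structure and by continuity, $\tilde O_j\subset O_j$ and $\tilde\phi_j=\phi_j$ on $\tilde O_j$. In particular $\phi_j(\tilde o_j)=0$. By \eqref{eq:Oj}, $\tilde o_j=o_j$ and $\tilde O_j=O_j$.

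Fix $s$ and let $I_j\equiv\nu^s_j([0,L_s])$. Define $T_s\equiv\tilde\nu^s_j\circ(\nu^s_j)^{-1}$ on $I_j$. The definitions on $I_j$ and $I_{j-1}$ agree on their intersection because $\tilde\phi_j=\phi_j$. Both endpoints of $I_j$ decrease in $j$, so a point of $I_i\cap I_j$ lies in every interval with an intermediate index. Thus $T_s$ is well defined. Consecutive intervals overlap by EQ, so $T_s$ is continuous and strictly increasing on their union.

For Borel $C\subset\nu_j(\cZ)$, both $\Pr[\tilde U\in T(C)]$ and $\Pr[U\in C]$ equal $\lambda_j(\nu_j^{-1}(C))$. A general $C$ is a finite disjoint union of such sets, and $T$ is injective. \qed

\subsection{Proof of Theorem \ref{thm:ate}}

The selected equilibrium is a function of $(Z,X,V)$, and $\Pr[\epsilon_d\le t|V]$ does not depend on $d$. Using IN, conditioning on $V$ and summing over $d$ with $|d|=j$, we obtain
\begin{equation}\label{eq:H}
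H_j(a,z)=\Pr[\epsilon\le t_j(a),\,N(z,U)=j].
\end{equation}
Let $\lambda^t_j(B)\equiv\Pr[\epsilon\le t,\,U\in\nu_j(B)]$. Since $1[N=j]=1[N>j-1]-1[N>j]$, identity \eqref{eq:key} yields
\begin{equation}\label{eq:M}
M_j=c_{j-1}\lambda^{t_j(a_j)}_{j-1}+c_j\lambda^{t_j(a_j)}_j,\qquad j=0,\dots,S .
\end{equation}
Also, $\nu_j(O_j)=\nu_{j-1}(\phi_j(O_j))$, so $\lambda^t_j(O_j)=\lambda^t_{j-1}(\phi_j(O_j))$ for $1\le j\le S-1$.

Let $t\equiv t_0(a_0)$. By \eqref{eq:M}, $\kappa_0=\lambda^t_0$. Suppose inductively that $t_i(a_i)=t$ for $i<j$ and that $\kappa_{j-1}=\lambda^t_{j-1}$. Define
\[
F_j(t')\equiv c_{j-1}\lambda^{t'}_{j-1}(O_j)+c_j\lambda^{t'}_j(O_j).
\]
The $j$-th equation in \eqref{eq:align} then reads $F_j(t_j(a_j))=F_j(t)$. The box $O_j$ has nonempty interior by EQ, and $(\epsilon,U)$ has a positive density. So $F_j$ is strictly increasing on $[-\infty,\infty]$, and the equation holds if and only if $t_j(a_j)=t$. In that case \eqref{eq:M} gives $\kappa_j=\lambda^t_j$ for $j\le S-1$. This completes the induction and proves the equivalence. Summing \eqref{eq:H} over $j$ gives the formula for $\Pr[\epsilon\le t]$.

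By Theorem \ref{thm:game}, every object in \eqref{eq:align} is identified. So is the set of aligned tuples.

In case (a), fix $j$ and $y$. If $t=t_j(y)$ is finite, then $a_i=q_i(x,t)$ defines an aligned tuple with $a_j=y$. For any such tuple, $\Pr[Y(d,x)\le y]=\Pr[\epsilon\le t]=\sum_iH_i(a_i,z)$ when $|d|=j$. The cases $t_j(y)=-\infty$ and $t_j(y)=\infty$ are equivalent to $H_j(y,z)=0$ and $H_j(y,z)=\Pr[N=j|z]$, where the last probability is positive. The distribution function is then $0$ or $1$.

In case (b), an aligned tuple with $a_j=x$ exists if and only if $\mu_j(x)\in\bigcap_k\mu_k(\cX)$. For any such tuple, $E[Y(d,x)]=\Pr[\epsilon\le\mu_j(x)]=\sum_iH_i(a_i,z)$ when $|d|=j$. \qed

\subsection{Proof of Theorem \ref{thm:late}}

(i) The measure $\lambda_j$ has the continuous density $z\mapsto f(z-\delta_j)$. Let $\tilde h_j$ come from an observationally equivalent structure. Applying the same formula to that structure shows that the density of $\lambda_j$ at $z+\tilde h_j$ equals the density of $\lambda_{j-1}$ at $z$, for $0<z<L-\tilde h_j$. That is, $f(z+\tilde h_j-\delta_j)=f(z-\delta_{j-1})$ on an open box. By R$^*$, $\tilde h_j=h_j$.

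(ii) Let $\varphi$ be smooth with compact support in the interior of $\cZ$. Integrate \eqref{eq:poly} against $\partial\varphi$. Terms that omit a coordinate integrate to zero, and the full product integrates to $(-1)^S\varphi(u+\delta_j)$. Hence
\begin{equation}\label{eq:smooth}
\int_{\cZ}\partial\varphi(z)\,1[N(z,u)>j]\,dz=(-1)^{j+1}c_j\,\varphi(u+\delta_j).
\end{equation}
As in \eqref{eq:H}, IN and SY give $E[Y1[N=j]|Z=z]=E[Y_j1[N(z,U)=j]]$. By Fubini's theorem,
\[
A_j(Y,\varphi)=E\big[Y_j\{c_{j-1}\varphi(U+\delta_{j-1})+c_j\varphi(U+\delta_j)\}\big].
\]
The functions $\psi^-$ and $\psi^+$ are admissible choices of $\varphi$. Write $w=U+\delta_j$. The weight on $Y_j$ in $A_j(Y,\psi^-)$ and the weight on $Y_{j+1}$ in $A_{j+1}(Y,\psi^+)$ both expand to
\[
c_j^2\psi(w)+c_jc_{j-1}\psi(w-h_j)+c_jc_{j+1}\psi(w+h_{j+1})+c_{j-1}c_{j+1}\psi(w-h_j+h_{j+1}),
\]
which is $\omega(U)$. Finally, $A_j(1,\psi^-)=E[\omega(U)]>0$ by E. \qed

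\subsection{Proof of Theorem \ref{thm:rootn}}

We first record a lemma of a standard type (Newey, 1997; Cattaneo and Farrell, 2013). Here $E_n$ is the sample mean, $\|\cdot\|_2$ is the norm of $L^2(\cZ,dz)$, and $C$ denotes constants that do not depend on $n$ or $w$.

\begin{lemma}\label{lem:series}
Suppose ES(i) holds and $k$ is chosen as in Section \ref{sec:estimation}. Let $W$ be bounded, let $Q(z)\equiv E[W|Z=z]$ be $C^r$, and let $\hat Q$ be the cellwise fit. On an event that depends only on $Z_1,\dots,Z_n$ and has probability tending to one,
\begin{equation}\label{eq:mse}
E\Big[\Big\{\int w(\hat Q-Q)\,dz\Big\}^2\,\Big|\,Z_1,\dots,Z_n\Big]\le C\|w\|_2^2/n\qquad\text{for all }w\in L^2 .
\end{equation}
Moreover, $\|\hat Q-Q\|_2=o_p(1)$, and for each fixed $w\in L^2$,
\begin{equation}\label{eq:lin}
\int w(\hat Q-Q)\,dz=E_n\Big[\frac{w(Z)}{p(Z)}\{W-Q(Z)\}\Big]+o_p(n^{-1/2}).
\end{equation}
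\end{lemma}

\begin{proof}
Let $b(z)$ be a basis of the piecewise polynomials that is orthonormal in $L^2(p)$, with each element supported on one cell. The bounds on $p$ and the equivalence of norms on polynomials give $\sup_z|b(z)|^2\le Ck^S$. The matrix $\hat\Sigma\equiv E_n[bb^\top]$ is block diagonal with blocks of fixed size. Each entry of a block is a mean of terms that are bounded by $Ck^S$ and have variance at most $Ck^S$. Since $k^S\log n/n\to0$, Bernstein's inequality and a union bound give $\|\hat\Sigma-I\|=o_p(1)$. We work on the event $\|\hat\Sigma-I\|\le1/2$.

By Taylor's theorem, $Q=Q_n+\rho$, where $Q_n$ is a piecewise polynomial and $\sup|\rho|=O(k^{-r})=o(n^{-1/2})$. Put $e\equiv W-Q(Z)$, $\beta\equiv\int wb\,dz$ and $\hat\alpha\equiv b^\top\hat\Sigma^{-1}\beta$. Least squares reproduces $Q_n$, so
\[
\int w(\hat Q-Q)\,dz=E_n[\hat\alpha e]+E_n[\hat\alpha\rho]-\int w\rho\,dz .
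\]
The function $b^\top\beta$ is the $L^2(p)$ projection of $w/p$. Hence $|\beta|\le C\|w\|_2$ and $E_n[\hat\alpha^2]=\beta^\top\hat\Sigma^{-1}\beta\le C\|w\|_2^2$. Given the $Z_i$'s, the first term has mean zero and variance at most $C\|w\|_2^2/n$. The other two are at most $C\|w\|_2\sup|\rho|$ in absolute value. This proves \eqref{eq:mse}.

Summing \eqref{eq:mse} over an $L^2(dz)$-orthonormal basis of the piecewise polynomials gives $\|\hat Q-Q\|_2^2=O_p(k^S/n+k^{-2r})=o_p(1)$.

For fixed $w$, we have $E_n[(\hat\alpha-b^\top\beta)^2]=o_p(1)$ because $\hat\Sigma\to I$. We also have $E[(b^\top\beta-w/p)^2]\to0$ because the cells shrink. So $E_n[(\hat\alpha-w/p)^2]=o_p(1)$, and the conditional variance of $\sqrt nE_n[(\hat\alpha-w/p)e]$ is $o_p(1)$. This proves \eqref{eq:lin}.
\end{proof}

(i) Fix $j$. Define $\Lambda_j$ as $\hat\Lambda_j$ with $Q_j$ in place of $\hat Q_j$. By \eqref{eq:smooth}, $\Lambda_j(\psi)=E[\psi(U+\delta_j)]$. For $0\le h\le\bar h$, let $g(h)$ be the square-summable sequence with entries
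\begin{equation}\label{eq:g}
g_l(h)\equiv\Lambda_j(\psi_l(\cdot-h))-\Lambda_{j-1}(\psi_l)=\int\psi_l(z)\{f(z+h-\delta_j)-f(z-\delta_{j-1})\}\,dz .
\end{equation}
Let $\hat g(h)$ be its sample version. The $\psi_l$'s have dense span, so by R$^*$, $g(h)=0$ if and only if $h=h_j$.

Let $G_l\equiv\nabla g_l(h_j)=\int\psi_l(z)\nabla f(z-\delta_{j-1})\,dz$ and $J\equiv\sum_lG_lG_l^\top$. If $a^\top Ja=0$, then $a^\top\nabla f=0$ on $B_0-\delta_{j-1}$. In that case $f$ is invariant under small translations along $a$ on a smaller box, and R$^*$ gives $a=0$. So $J$ is positive definite.

By the scaling of the $\psi_l$'s, the derivatives of $\hat g-g$ of order at most two are bounded in norm, uniformly in $h$, by
\[
C(\|\hat Q_j-Q_j\|_2+\|\hat Q_{j-1}-Q_{j-1}\|_2)=o_p(1).
\]
The corresponding derivatives of $g$ are bounded. Since $g$ is continuous with a unique zero in a compact set, $\hat h_j\to_ph_j$. The limit is interior, so with probability tending to one the first-order condition $\sum_l\nabla\hat g_l(\hat h_j)\hat g_l(\hat h_j)=0$ holds. Summing \eqref{eq:mse} over $l$ gives $\|\hat g(h_j)\|=O_p(n^{-1/2})$. Expanding the first-order condition around $h_j$,
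\[
(J+o_p(1))(\hat h_j-h_j)=-\sum_lG_l\hat g_l(h_j)+o_p(n^{-1/2}).
\]

Let $\chi\equiv\sum_lG_l\psi_l$. This series converges in $C^{S+2}$ by the Cauchy--Schwarz inequality. The sum on the right of the last display is $\hat\Lambda_j(\chi(\cdot-h_j))-\hat\Lambda_{j-1}(\chi)$, whose population version is zero. Define
\[
m(N,Z,h)\equiv\frac{(-1)^{j+1}}{p(Z)}\left\{\frac{\partial\chi(Z-h)}{c_j}1[N>j]+\frac{\partial\chi(Z)}{c_{j-1}}1[N>j-1]\right\}.
\]
Applying \eqref{eq:lin} to the two terms proves (i), with
\begin{equation}\label{eq:xi}
\xi_j(N,Z)\equiv-J^{-1}\big\{m(N,Z,h_j)-E[m(N,Z,h_j)|Z]\big\}.
\end{equation}

(ii) Each term on the left of \eqref{eq:late} has the form $\int w_hQ\,dz$. Here $Q$ is a $C^r$ regression function of a bounded variable, $h=(h_j,h_{j+1})$, and $h\mapsto w_h$ is a smooth map into $L^2$. Since $\|\hat Q-Q\|_2=o_p(1)$,
\[
\int w_{\hat h}\hat Q\,dz-\int w_hQ\,dz=\int w_h(\hat Q-Q)\,dz+\Big\{\int\nabla_hw_h\,Q\,dz+o_p(1)\Big\}^\top(\hat h-h).
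\]
Both parts are asymptotically linear, by \eqref{eq:lin} and (i). The denominator of \eqref{eq:late} is positive, so the delta method applies.

(iii) Index the submodel by $t$, with the true structure at $t=0$, and keep $\chi$ fixed. We have $E[m(N,Z,h)]=\sum_lG_lg_l(h)$, whose derivative at $h_j$ is $J$. Identity \eqref{eq:g} holds in every structure of the submodel, so $E_t[m(N,Z,h_j(t))]=0$ for all small $t$. The function $m$ and its first two derivatives in $h$ are bounded. Differentiability in quadratic mean therefore allows us to differentiate at $t=0$:
\[
E[m(N,Z,h_j)\,\ell]+J\dot h_j=0 .
\]
Since the distribution of $Z$ is fixed, $E[\ell|Z]=0$. Hence $\dot h_j=E[\xi_j\ell]$, and the Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:general}}

If $u\le\nu_{S-1}(z)$, entry is dominant for every player by SS. Otherwise $(1,\dots,1)$ is not an equilibrium. So $N=S$ if and only if $u\le\nu_{S-1}(z)$. In the same way, $N=0$ if and only if $u_s>\nu^s_0(z_s)$ for all $s$. Hence \eqref{eq:poly}, \eqref{eq:key} and \eqref{eq:lambda} hold for $j=0$ and $j=S-1$ under any selection rule. So does \eqref{eq:smooth} when payoffs are additive.

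Three earlier arguments use only these identities for one pair of indices: the identification of $(O_j,\phi_j)$ in Theorem \ref{thm:game}, the proof of Theorem \ref{thm:late}(i), and the proof of Theorem \ref{thm:rootn}(i) and (iii). They apply with the pair $(0,S-1)$ in place of $(j-1,j)$, where the two terms of $m$ take their coefficients from $\Lambda_{S-1}$ and $-\Lambda_0$.

Finally,
\begin{align*}
\Delta_BE[Y1[N=S]|z]&=E\big[Y(1,\dots,1)\,1[U\in\nu_{S-1}(B)]\big],\\
(-1)^S\Delta_{\phi(B)}E[Y1[N=0]|z]&=E\big[Y(0,\dots,0)\,1[U\in\nu_0(\phi(B))]\big].
\end{align*}
The two boxes coincide and have probability $\Delta_B\Pr[N=S|z]>0$. \qed

\subsection{Proof of Theorem \ref{thm:limits}}

(i) The thresholds of player $s$ against $j$ or more rivals are at most $L_s-\delta^s_j$. The other thresholds are at least $-\delta^s_{j-1}$, which is strictly larger. For $\eta>0$, take an increasing diffeomorphism $T$ of $\R$ with $T(u)=u-\eta$ for $u\le L_s-\delta^s_j$ and $T(u)=u$ for $u\ge-\delta^s_{j-1}$. Replace $U_s$ by $T(U_s)$, and replace $\delta^s_i$ by $\delta^s_i+\eta$ for $i\ge j$. No best response changes, so the same equilibria can be selected and the same outcomes result. Assumptions E and R are preserved, while $h^s_j$ increases by $\eta$.

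\medskip
(ii) Each player has four distinct thresholds, and their order is the same for all $\tilde\delta$ near $\delta$. They cut the space of $z-u$ into $5^3$ cells. The set of equilibria is constant on each cell and is the same on corresponding cells under $\delta$ and $\tilde\delta$. This set is nonempty, because in the interior of a cell any maximizer of $\sum_sd_s(z_s-u_s)-\sum_{s<t}\delta_{st}d_sd_t$ is an equilibrium under $\delta$.

Join two profiles by an edge if both are equilibria on some cell. Any two profiles with one entrant are joined, by a cell in which the remaining player never enters. Any two profiles with two entrants are joined, by a cell in which their common entrant always enters. Also, $(1,0,0)$ and $(0,1,1)$ are both equilibria when $z-u\in(0,5)\times(1,3)\times(1,2)$. So the six profiles with one or two entrants form a connected graph. Fix a spanning tree, and one cell for each of its edges.

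Let $P(z)$ and $\tilde P(z)$ be the vectors of choice probabilities under uniform selection with $\delta$ and $\tilde\delta$. They agree at $(0,0,0)$ and $(1,1,1)$, because the total effects agree. Their difference on the other six profiles sums to zero, and it tends to zero uniformly on $\cZ$ as $\tilde\delta\to\delta$. It can therefore be removed by transfers along the edges of the tree. These transfers are linear in the difference, so they also tend to zero uniformly.

Each chosen cell has probability bounded away from zero on the compact set $\cZ$, and each of its equilibria is selected with probability at least $1/8$. For $\tilde\delta$ close to $\delta$, the transfers can thus be carried out by changing the selection probabilities on these cells.

\medskip
(iii) \emph{Step 1: a linear relation among the choice probabilities.} Equilibria are multiple on the square $\prod_s(z_s-1,z_s]$. For a finite measure $\rho$ on $\R^2$, let $e(z)$ be the mass of the region where $N\in\{0,2\}$. Let $\overline\pi(z)$ be the mass of the region $\{u_1>z_1-1,u_2\le z_2\}$, where $(0,1)$ is an equilibrium. Let $\underline\pi(z)$ be the same mass without the square. We construct $\rho$ and a constant $c$ with
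\begin{equation}\label{eq:slack}
3e(z)+2\underline\pi(z)<c<3e(z)+2\overline\pi(z)\qquad\text{for all }z\in\cZ .
\end{equation}

Let $\rho=\rho_0+\rho_1+\rho_2$, with all three parts finite and absolutely continuous. Give $\rho_0$ the density $(\log4)^24^{u_2-u_1}$ on $\{u_1>-1,u_2\le L\}$. With $y\equiv4^{z_2-z_1}$, its contributions are
\[
e=4^{L-z_1}+4^{z_2}-2y,\qquad\overline\pi=4y,\qquad\underline\pi=7y/4 .
\]
Concentrate $\rho_1$ on $\{u_2\le-1\}$, with $\rho_1\{u_1>z_1-1\}=3\cdot4^{L-z_1}$ for $z_1\in[0,L]$. It adds $3\rho_1(\R^2)-3\cdot4^{L-z_1}$ to both outer expressions in \eqref{eq:slack}. Concentrate $\rho_2$ on $\{u_1>L\}$, with $\rho_2\{u_2\le z_2\}=3\cdot4^{z_2}$ for $z_2\in[0,L]$. It adds $3\rho_2(\R^2)-3\cdot4^{z_2}$ to both. With $c\equiv3\rho_1(\R^2)+3\rho_2(\R^2)$, the outer expressions equal $c-5y/2$ and $c+2y$.

Divide $\rho$ and $c$ by the total mass. The inequalities hold with a uniform margin, so they survive small changes of the density in $L^1$. By smoothing and Lemma \ref{lem:rigid}(ii), they hold for a positive, continuous and rigid density $f$. Hence there is a continuous function $\zeta:\cZ\to(0,1)$ such that, when $(0,1)$ is selected on the square with probability $\zeta(z)$, the choice probabilities satisfy $3(P_{00}+P_{11})+2P_{01}=c$. Put
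\[
v_{00}=v_{11}=3-c,\qquad v_{01}=2-c,\qquad v_{10}=-c .
\]
Then $\sum_dv_dP_d(z)=0$ for all $z\in\cZ$.

\emph{Step 2: the two structures.} In both, $\epsilon_d=\epsilon$ is uniform on $(0,1)$. A logit transformation gives it the support required by RS. In the first structure, $\epsilon$ is independent of $U$ and of the selection, and $Y(d)=\epsilon$. Then $\Pr[Y\le a,D=d|z]=aP_d(z)$ for $a\in(0,1)$.

In the second, let $Y(d)=q_d(\epsilon)\equiv\epsilon+\eta v_d\,\epsilon(1-\epsilon)$ for a small $\eta\ne0$. Each $q_d$ is an increasing bijection of $(0,1)$, with derivative $1+bv_d$, where $b\equiv\eta(1-2\epsilon)$. Let $f^*$ be a continuous density that is bounded by a multiple of $f$ and supported in $\{u_1\le-1,u_2>L\}$. On that set, $(1,0)$ is the unique equilibrium for every $z$. Given $\epsilon$, let $U$ have density
\[
(1+bv_{00})f-bv_{00}f^*,
\]
which is positive for small $\eta$. Since $E[b]=0$, the marginal density of $U$ is still $f$. On the square, select $(0,1)$ with probability
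\[
\zeta(z)-\frac{bP_{01}(z)}{(1+bv_{00})\{\overline\pi(z)-\underline\pi(z)\}},
\]
where $\overline\pi$ and $\underline\pi$ are computed under $f$. For small $\eta$ this lies in $(0,1)$, by compactness of $\cZ$.

Then $\Pr[D=d|\epsilon,z]=P_d(z)(1+bv_d)$ for $d\in\{(0,0),(1,1),(0,1)\}$. The same formula holds for $d=(1,0)$, because $\sum_dv_dP_d(z)=0$. Integrating over $\epsilon\le t$ gives
\[
\Pr[Y\le q_d(t),D=d|z]=q_d(t)P_d(z).
\]
So the two structures are observationally equivalent. The effect $E[Y(1,0)-Y(0,0)]$ is zero in the first and equals $\eta(v_{10}-v_{00})/6=-\eta/2$ in the second. \qed

\end{document}
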